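\documentclass{article}
\usepackage[width=15cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,etoolbox}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\sgn}{\operatorname{sgn}}
\newcounter{stepcount}
\newcommand{\step}[1]{\par\medskip\noindent\refstepcounter{stepcount}\emph{\textbf{Step~\arabic{stepcount}.} #1}}
\AtBeginEnvironment{proof}{\setcounter{stepcount}{0}}

\title{Regularity and singularities of entropy solutions\\ to a forward-backward Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
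We study the equation $u\p_xu-\p_{yy}u=0$, the simplest quasilinear model of a boundary layer with reversed flow. Dalibard, Marbach and Rax constructed sign-changing strong solutions for small perturbations of a shear flow satisfying two orthogonality conditions. For general data, only entropy solutions are available. We determine their interior structure, with no assumption of smallness, monotonicity or orthogonality.

Away from the vertical lines on which it vanishes identically, every entropy solution is $C^\infty$, except at isolated points and along vertical shocks which cross the whole domain. When $u=\pm1$ on the horizontal sides, both kinds of lines are absent. The solution is then smooth outside a discrete set for arbitrary bounded lateral data, and smooth everywhere inside the domain for monotone data.

Isolated singularities do occur, and they are stable. The curve $\{u=0\}$ can only turn back at a discontinuity of $u$, where it has an integer order of contact with the vertical. At the lowest order it obeys the law of the iterated logarithm $x\sim ay^2/(4\log\log(1/|y|))$, where $2a$ is the size of the jump.
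\end{abstract}

\section{Introduction}

This paper concerns sign-changing solutions to the stationary Burgers equation with transverse viscosity
\begin{equation}\label{eq:B}
u\p_xu-\p_{yy}u=0
\end{equation}
in a rectangle $\Om:=(x_0,x_1)\times(-1,1)$.

\paragraph{Two directions of propagation}
The equation is parabolic, with time $x$ where $u>0$ and with time $-x$ where $u<0$. The interface between these regions is unknown. Its slope matters: the tilted fronts $a\tanh(ac(y-cx)/2)$ are smooth solutions, and as $c\to\infty$ they converge to the discontinuous solution $-a\sgn x$.

\paragraph{Strong and weak solutions}
Dalibard, Marbach and Rax \cite{DMR} proved that, near the shear flow $u=y$, the boundary value problem has a strong solution exactly when the data lie on a manifold of codimension two. For general data, one obtains weak solutions as limits of
\begin{equation}\label{eq:visc}
u^\eps\p_xu^\eps-\p_{yy}u^\eps-\eps\p_{xx}u^\eps=0,
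\end{equation}
see \cite{Boch,Kuz}. This construction only yields $L^\infty\cap L^2_xH^1_y$ regularity. It does not say whether the solution is continuous, or whether the interface is a curve. Our purpose is to answer these questions.

\subsection{Statement of the main results}

We use the entropy condition in Ole\u{\i}nik's form. All bounded limits of \eqref{eq:visc} satisfy it, see Theorem~\ref{thm:bvp}.

\begin{defi}
An \emph{entropy solution} in an open rectangle is a locally bounded function $u$ such that, in the sense of distributions, $\p_x(u^2/2)=\p_{yy}u$ and $\p_xu$ is locally bounded from above.
\end{defi}

We show in Section~\ref{sec:basic} that such a function has, at \emph{every} point, a left value $u^-$ and a right value $u^+$ in the variable $x$. Either $u^-=u^+$, and $u$ is continuous at this point, or $u^-=-u^+>0$, and we speak of a \emph{jump point}. The two phases and the interface are
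\[
\Om_+:=\{u^+>0\},\qquad \Om_-:=\{u^-<0\},\qquad \Gamma:=\{u^+\le0\le u^-\}.
\]
A complete vertical line $\{\xi\}\times(-1,1)$ is a \emph{null line} if $u^\pm$ vanish on it, and a \emph{shock line} if all its points are jump points.

\begin{thm}[Structure of entropy solutions]\label{thm:main}
Let $u$ be an entropy solution in $\Om$. The union $\cN$ of its null lines is closed in $\Om$, and $|u|\le C\operatorname{dist}(\cdot,\cN)$ near each point of $\cN$. In $\Om\setminus\cN$, the following hold.
\begin{enumerate}
\item The jump set $J$ is a locally finite union of isolated points and shock lines.
\item Outside $J$, the solution is $C^\infty$, and $\p_yu\neq0$ wherever $u=0$.
\item The solution is $C^\infty$ up to each shock line, from both sides.
\end{enumerate}
\end{thm}

In particular, a shock cannot end inside the domain, and continuity at a point of $\Om\setminus\cN$ implies smoothness near that point. Both kinds of lines exist: consider $-\sgn x$, and $\max(-x,0)F(y)$ with $F''=-F^2$. The second example shows that the linear bound near $\cN$ is optimal.

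\begin{thm}[Description of the isolated singularities]\label{thm:points}
Let $P$ be an isolated jump point, take it as the origin, and let $a:=u^-(P)$. There exist an integer $\kappa\ge2$, called the \emph{order} of $P$, and a fixed sign such that
\begin{equation}\label{eq:order}
x=\pm\, y^\kappa|y|^{o(1)}\qquad\text{as }(x,y)\to P\text{ in }\Gamma\setminus\{P\}.
\end{equation}
Assume that $\kappa=2$ and, up to the symmetry $u\mapsto-u(-x,y)$, that the sign is $+$. Then $u$ is smooth up to $\{x=0\}$ from the left near $P$, and
\begin{equation}\label{eq:LIL}
x\sim\frac{a\,y^2}{4\log\log(1/|y|)}\quad\text{on }\Gamma,\qquad
u(x,0)+a\sim-\frac{a}{\log\log(1/x)}\quad\text{as }x\to0^+.
\end{equation}
\end{thm}

Points of order two persist under perturbations of the solution, see Proposition~\ref{prop:stable}. Our last statement concerns the boundary value problem.

\begin{thm}[Arbitrary boundary data]\label{thm:bvp}
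Let $u^\eps\in H^1(\Om)\cap C(\overline\Om)$ solve \eqref{eq:visc} with Lipschitz Dirichlet data, which may depend on $\eps$ and are only assumed to be bounded uniformly in $\eps$. As $\eps\to0$, this family is relatively compact in $L^1(\Om)$, and every limit $u$ is an entropy solution. Moreover:
\begin{enumerate}
\item If $u^\eps=\pm1$ on $\{y=\pm1\}$, then $u$ is $C^\infty$ in $\Om$ outside a set which is finite in every strip $[x_0+d,x_1-d]\times(-1,1)$ with $d>0$.
\item If, in addition, the lateral data are nondecreasing in $y$, then $u\in C^\infty(\Om)$ and $\{u=0\}$ is a smooth graph over $(x_0,x_1)$.
\item If $x_1-x_0$ is large enough, and the data are $4y^2-3$ on the right side and $1$ on the three other sides, then $u$ has a jump point of order two.
\end{enumerate}
\end{thm}

\subsection{Comments and previous results}

\paragraph{On orthogonality conditions.}
The conditions of \cite{DMR}, and those found by Iyer and Masmoudi \cite{IM2} at higher regularity, come from the points where the interface meets the lateral sides. The first two items of Theorem~\ref{thm:bvp} use the horizontal boundary conditions of \cite{DMR}. For monotone data of any size, they show that violating the orthogonality conditions costs no interior regularity. The singularities of Theorem~\ref{thm:points} are a different, purely nonlinear phenomenon.

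\paragraph{On entropy solutions.}
Existence goes back to Bocharov \cite{Boch}. Kuznetsov \cite{Kuz} proved uniqueness and $L^1$ stability, and constructed the solution through \eqref{eq:visc}. For anisotropic degenerate parabolic equations, well-posedness is due to Chen and Perthame \cite{CP}, and velocity averaging gives fractional Sobolev regularity \cite{TT}. For first-order conservation laws, the jump set is rectifiable \cite{DOW} and the solution is continuous outside it \cite{Sil}, but this set may be dense. Theorem~\ref{thm:main} shows that diffusion in the transverse direction alone makes it much more rigid. We do not know of an earlier description of the singular set for \eqref{eq:B}.

\paragraph{On the time-dependent equation.}
For $\p_tu+u\p_xu-\p_{yy}u=0$, Citti, Pascucci and Polidoro proved that Lipschitz viscosity solutions are classical \cite{CPP2}, and that classical solutions are smooth where $\p_yu\ne0$ \cite{CPP1}. Neither hypothesis is available here. Collot, Ghoul and Masmoudi \cite{CGM} constructed solutions whose gradient blows up. They observed that tilted fronts stay smooth, and asked what the discontinuity set of an entropy continuation looks like. Theorems~\ref{thm:main} and~\ref{thm:points} describe this set for stationary solutions.

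\paragraph{On the iterated logarithm.}
The constant in \eqref{eq:LIL} is the critical one in Petrovskii's criterion for the regularity of a boundary point for the heat equation \cite{Pet}. The interface places itself at this threshold. A related law appears in the supercooled Stefan problem \cite{HV2}. The alternative between a logarithmically corrected quadratic profile and flatter ones recalls blow-up for the semilinear heat equation \cite{HV1}.

\paragraph{On what is not covered.}
Our results are interior results, for the equation without source term. We do not prove that orders $\kappa\ge3$ occur. We do not decide whether jump points can accumulate on a null line or on a lateral side.

\subsection{Motivation from reversed flows}

Equation \eqref{eq:B} is the stationary Prandtl equation without pressure gradient and without vertical transport. It retains the change of direction which takes place at the edge of a recirculation zone. The constructions of reversed Prandtl flows in \cite{DMR,IM1,IM2} are perturbative, and begin by straightening the curve $\{u=0\}$. Our results determine, for the model equation, when this is legitimate far from a reference flow, and what happens where it is not. We make no claim on the Prandtl system itself.

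\subsection{Scheme of proof and plan of the paper}

We work with a potential $\phi$ such that $\p_x\phi=u$ and $\p_{yy}\phi=u^2/2$. It is semiconcave in $x$ and convex in $y$, which provides compactness (Section~\ref{sec:basic}).

In Section~\ref{sec:entire}, we prove that a nonconstant blow-up limit is either a vertical shock, or Lipschitz and strictly monotone in $y$. The main point is that a solution cannot oscillate with small amplitude between two places where it is large. In the monotone case, an improvement of flatness in the spirit of Savin \cite{Sav} gives smoothness (Appendix~\ref{sec:app}). Hence, at a singular point, $u$ resembles a shock at all small scales.

Section~\ref{sec:sing} measures the distance to this shock by the reflected difference $h(x,y)=\phi(x,y)-\phi(-x,y)$. Reflection reverses the direction of propagation in one phase. As a result, $h$ solves a linear parabolic equation with a \emph{single} time direction. We study it with a three-scale argument modeled on Simon's \cite{Sim}, and with a Carleman inequality of the type used in \cite{Esc}. A finite vanishing order gives an isolated point, and an infinite one gives a shock line. The law \eqref{eq:LIL} is proved in Section~\ref{sec:LIL}, and Theorem~\ref{thm:bvp} in Section~\ref{sec:bvp}.

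\subsection{Notations and classical estimates}

Entropy solutions are preserved by translations, by $y\mapsto-y$, by $u\mapsto-u(-x,y)$, and by the scalings
\begin{equation}\label{eq:scal}
u\mapsto A^{-1}u(Ar^2x,ry),\qquad A,r>0,
\end{equation}
which multiply the upper bound on $\p_xu$ by $r^2$. We denote by $\cS_M$ the set of entropy solutions in $(-2,2)^2$ with $|u|\le M$ and $\p_xu\le M$. Local questions reduce to this class. An \emph{entire solution} is an entropy solution in $\R^2$ with $\p_xu\le0$.

We use the interior theory of uniformly parabolic equations \cite{LSU}, and in particular the following fact.
\begin{itemize}
\item[(P)] If $u$ solves \eqref{eq:B} in $(-1,0)\times(-1,1)$, with $\p_yu\in L^2_{\rm loc}$ and $0<m\le u\le 1/m$, then all its derivatives are bounded in $(-\frac12,0)\times(-\frac12,\frac12)$. For $x\in(-\frac12,0)$, the function $u(x,\cdot)$ has a bounded holomorphic extension to a neighborhood of $[-\frac12,\frac12]$. The bounds and the neighborhood depend only on $m$.
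\end{itemize}
Analyticity is due to Friedman \cite{Fri}. Its uniformity also follows from Angenent's parameter trick \cite{Ang}: apply the holomorphic implicit function theorem to the equation for $u(x,y+\lambda\zeta(x,y))$, where $\zeta$ vanishes near the parabolic boundary.

\section{Elementary properties of entropy solutions}\label{sec:basic}

\subsection{The potential and compactness}

Let $u$ be an entropy solution with $\p_xu\le K$. The equation is the compatibility condition for the system $\p_x\phi=u$, $\p_{yy}\phi=u^2/2$. Its solution $\phi$ is locally Lipschitz, and unique up to an affine function of $y$. For each $y$, the function $\phi-Kx^2/2$ is concave in $x$.

We define $u^-\ge u^+$ as the left and right derivatives of $\phi$ in $x$. As an infimum of continuous functions, $u^-$ is upper semicontinuous. Likewise $u^+$ is lower semicontinuous, so that $\Om_\pm$ are open. Taking one-sided limits in $x$ gives, for \emph{every} $x$,
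\begin{equation}\label{eq:line}
\p_{yy}\phi(x,\cdot)=\tfrac12u^-(x,\cdot)^2=\tfrac12u^+(x,\cdot)^2\quad\text{a.e.}
\end{equation}
We may thus define the amplitude at $P=(x,y)$ and at scale $r$ by
\[
A(P,r):=\Big(\frac1{2r}\int_{y-r}^{y+r}u^2(x,s)\,ds\Big)^{1/2}.
\]
Since $\p_xu$ is a measure, so is $\p_{yy}u=\p_x(u^2/2)$. As $u$ is locally bounded, interpolation gives $\p_yu\in L^2_{\rm loc}$. This has two consequences. First, $u$ is smooth in $\Om_\pm$, by (P). Second, $u^-=u^+$ everywhere on almost every vertical line, namely at the Lebesgue points of $x\mapsto u(x,\cdot)\in H^1_{\rm loc}$.

The next proof starts from the local mass estimate for fast diffusion of Herrero and Pierre \cite{HP}.

\begin{lem}[Local bound]\label{lem:bound}
Let $u$ be an entropy solution near $[-2L,2L]\times[-2r,2r]$, with $\p_xu\le r^{-2}$ and $L\ge A(0,2r)r^2$. Then $|u^\pm|\le CL/r^2$ in $[-L,L]\times[-r,r]$, with $C$ universal.
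\end{lem}

\begin{proof}
By scaling, $L=r=1$. For a cut-off function $\zeta(y)$,
\[
\Big|\frac d{dx}\int u^2\zeta^4\,dy\Big|=2\Big|\int u\,(\zeta^4)''\,dy\Big|\le C\Big(\int u^2\zeta^4\,dy\Big)^{1/2}.
\]
Hence $\int_{-1}^1u^2(x,y)\,dy\le C$ for $|x|\le2$. For $|x|\le1$, the function $g:=\phi(x,\cdot)-\phi(x-1,\cdot)$ and its second derivative are then bounded in $L^1(-1,1)$. So $g$ is bounded, and $u^-(x,\cdot)\le g+\frac12\le C$. The lower bound is symmetric.
\end{proof}

In particular, an entire solution satisfies
\begin{equation}\label{eq:entire-bound}
|u^\pm(x,y)|\le C\big(A((\xi,y_0),2r)+|x-\xi|\,r^{-2}\big)\qquad\text{whenever }|y-y_0|\le r.
\end{equation}

\begin{lem}[Compactness]\label{lem:compact}
Let $u_n$ be entropy solutions in rectangles exhausting $\R^2$, with $\p_xu_n\le o(1)$ and $u_n^\pm(0,\cdot)$ bounded in $L^2_{\rm loc}$. Along a subsequence, suitably normalized potentials converge locally uniformly to the potential of an entire solution $u$. If $P_n\to P$, then $A_n(P_n,r)\to A(P,r)$ and
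\begin{equation}\label{eq:semi}
u^+(P)\le\liminf u_n^+(P_n)\le\limsup u_n^-(P_n)\le u^-(P).
\end{equation}
The same holds locally for sequences in $\cS_M$, with a limit in $\cS_M$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bound}, the $u_n$ are locally bounded, so the potentials are locally equi-Lipschitz. Inequality \eqref{eq:semi} is the usual convergence of derivatives of semiconcave functions. It gives convergence almost everywhere, so the equation passes to the limit. The convergence of $A_n$ follows from \eqref{eq:line}.
\end{proof}

Convergence of solutions is always understood in this sense. By \eqref{eq:semi}, it is locally uniform where the limit is continuous, and limits of interface points are interface points.

\subsection{Test functions and one-sided values}

\begin{lem}\label{lem:visc}
Let $\psi$ be smooth. If $u^--\psi$ has a local maximum at $P$, then $u^-\p_x\psi\le\p_{yy}\psi$ at $P$. If $u^+-\psi$ has a local minimum at $P$, then $u^+\p_x\psi\ge\p_{yy}\psi$ at $P$.
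\end{lem}

\begin{proof}
We prove the first claim. We may assume that the maximum is strict and equal to zero. Suppose that $\psi\p_x\psi-\p_{yy}\psi>0$ on a small closed disc centered at $P$. Let $u_\eta$ be a mollification of $u$. Then
\[
u_\eta\p_xu_\eta-\p_{yy}u_\eta=-\p_xR_\eta,\qquad R_\eta:=(u^2/2)_\eta-u_\eta^2/2\ge0,\qquad R_\eta\to0\text{ in }L^1.
\]
Let $\chi:=\psi-\delta$ and $w:=\max(u_\eta-\chi,0)$. For $\eta\ll\delta\ll1$, we have $w\le2\delta$, and $w$ vanishes near the boundary of the disc. Multiply the equation by $w$ and integrate. Since $\p_xw$ is bounded from above,
\[
\int w\big(\chi\p_x\chi-\p_{yy}\chi+\tfrac12w\,\p_x\chi\big)+\int(\p_yw)^2=\int R_\eta\,\p_xw\le C\int R_\eta\longrightarrow0.
\]
For small $\delta$, the bracket has a positive lower bound. Thus $u\le\psi-\delta$ almost everywhere in the disc, which contradicts $u^-(P)=\psi(P)$.
\end{proof}

\begin{lem}\label{lem:side}
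If an entire solution is constant on a horizontal segment $I\times\{y_0\}$, with $I$ open, then in $I\times\R$ it is an affine function of $y$ alone.
\end{lem}

\begin{proof}
Take $y_0=0$, $\omega\in C_c^\infty(I;[0,1])$ and $t>0$ small. The function $g:=u(x,y)-u(x+t,y)\ge0$ solves $\p_{yy}g=\p_x(\beta g)$ with $\beta$ locally bounded. The functions $G_n(y):=\int\omega^ng\,dx$ are $C^{1,1}$, nonnegative, and vanish at $0$. Hence $G_n'(0)=0$. On a bounded interval, $|G_n''|\le CnG_{n-1}$, so that
\[
G_{n+1}(y)\le C^{n+1}(n+1)!\,\frac{y^{2n}}{(2n)!}.
\]
Thus $G_n^{1/n}\to0$, which forces $\omega g=0$. So $\p_xu=0$, and then $\p_{yy}u=0$, in $I\times\R$.
\end{proof}

\begin{coro}\label{cor:RH}
At every point $P$, we have $|u^-(P)|=|u^+(P)|$. As $r\to0$, $u(P+(r^2x,ry))$ converges to $u^-(P)$ in $\{x<0\}$ and to $u^+(P)$ in $\{x>0\}$.
\end{coro}

\begin{proof}
Any limit is a bounded entire solution, equal to $u^\mp(P)$ on the two halves of the horizontal axis. By Lemma~\ref{lem:side}, it is constant in each half-plane. Apply \eqref{eq:line} at $x=0$.
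\end{proof}

Thus $|u|:=\max(u^-,-u^+)$ is defined everywhere and is upper semicontinuous.

\section{Blow-up limits}\label{sec:entire}

\subsection{Unique continuation along vertical lines}

\begin{lem}[Doubling]\label{lem:doubling}
There exist $C,N$, depending only on $M$, such that for $u\in\cS_M$, $(x,y)\in[-1,1]^2$ and $0<s\le t\le\frac14$,
\begin{equation}\label{eq:doubling}
\int_0^tu^2(x,y\pm\sigma)\,d\sigma\le C\Big(\frac ts\Big)^N\int_0^su^2(x,y\pm\sigma)\,d\sigma.
\end{equation}
\end{lem}

\begin{proof}
Consider the sign $+$, and set
\[
G(s):=\tfrac12\int_0^s(s-\sigma)u^2(x,y+\sigma)\,d\sigma,\qquad F(s):=G(s)(1-s)^Ns^{-N}.
\]
We claim that, for $N$ large and all $s\le\frac12$, the maximum of $F$ on $[s/2,1]$ is attained in $[s/2,s]$. This gives $G(t)\le(4t/s)^NG(s)$ for $s\le t\le\frac12$, and \eqref{eq:doubling} follows.

Otherwise, along a sequence $N\to\infty$, there are solutions, base points and numbers $s_N\in(0,1)$ such that $F(s_N)>0$ and $F\le F(s_N)$ on $[s_N/2,1]$. Rescale around $(x,y+s_N)$ by \eqref{eq:scal}, with
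\[
r=s_N(1-s_N)/N,\qquad A^2r^2=G(s_N).
\]
The rescaled domains exhaust the plane. The potential can be chosen equal to $G(s_N+r\,\cdot)/G(s_N)$ on the vertical axis. These convex functions are bounded by $e^y+o(1)$ locally, so Lemma~\ref{lem:compact} applies. We obtain an entire solution with
\[
0\le\phi(0,y)\le e^y,\qquad\phi(0,0)=1.
\]
Then $A((0,y),2r)\to0$ as $y\to-\infty$, for every $r$. By \eqref{eq:entire-bound}, $u(x,y)\to0$ as $y\to-\infty$, locally uniformly in $x$. Hence $\phi(x,-\infty)=0$ for all $x$, and $\phi\ge0$ by convexity in $y$. A nonnegative concave function of $x\in\R$ is constant. So $u=0$ and $\phi(0,\cdot)$ is affine, which is absurd.
\end{proof}

Therefore, if $u$ vanishes almost everywhere on a vertical segment, it does so on the whole line $\{x=\xi\}$. Lemma~\ref{lem:bound} then gives $|u|\le C|x-\xi|$ locally, so the line is null. The set $\cN$ is closed by \eqref{eq:line}. This proves the assertions of Theorem~\ref{thm:main} on $\cN$.

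By Lemma~\ref{lem:bound}, an entire solution can be rescaled into $\cS_M$ at any point and for any $r$, with $M$ universal. So it satisfies \eqref{eq:doubling} for all $0<s\le t$.

\subsection{Rigidity of entire solutions}

The next lemma says that a dip between two positive values always comes from a jump located upstream.

\begin{lem}\label{lem:dip}
Let $u$ be an entire solution, $z>0$ and $y_1<y_2$. Assume that $u^-(\xi,y_i)\ge z$ for $i=1,2$, and that $u^-(\xi,\cdot)<z$ somewhere in $(y_1,y_2)$. Then there is a jump point $(x^*,y^*)$ with $x^*<\xi$, $y_1<y^*<y_2$ and $|u|(x^*,y^*)\ge z$. In particular, $u^-(\xi,y^*)\le-z$.
\end{lem}

\begin{proof}
Let $I:=[y_1,y_2]$, $B:=z+\max_I|u|(\xi,\cdot)$, $0<\eta<z/|I|^2$, $L>B^2/\eta$ and $x'<\xi-L$. Set
\[
\psi:=z-\eta(y-y_1)(y_2-y)-B(x-x')^2/L^2.
\]
Since $\p_xu\le0$, we have $u^+\ge\psi$ on the boundary of $[x'-L,x'+L]\times I$. At a negative interior minimum of $u^+-\psi$, we would have $|u^+|\le B$, and Lemma~\ref{lem:visc} would give $2\eta\le2B^2/L$. Hence $u^+\ge\psi$, and $\{x'\}\times I\subset\Om_+$.

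Let $x^*$ be the supremum of the $x$ such that $\{x\}\times I\subset\Om_+$. For $x<\min(x^*,\xi)$, the function $u(x,\cdot)$ is concave on $I$, since $\p_{yy}u=u\p_xu\le0$. So it is at least $z$. Thus $u^-\ge z$ on $\{\min(x^*,\xi)\}\times I$, and therefore $x^*<\xi$. As $\Om_+$ is open, some point $(x^*,y^*)$ with $y^*\in I$ lies outside $\Om_+$. It is a jump point, and $y^*\ne y_i$ because $u^+(x^*,y_i)\ge z$.
\end{proof}

\begin{prop}[Entire solutions]\label{prop:entire}
An entire solution is of one of the following types:
\begin{enumerate}
\item[(i)] a constant, or a shock $-a\sgn(x-\xi)$ with $a>0$;
\item[(ii)] a locally Lipschitz function which changes sign on every vertical line, and such that $\p_yu$ or $-\p_yu$ has a positive lower bound on each compact set.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $u$ is not of type (i), and let $a:=\sup|u|\in(0,\infty]$.

\step{On each vertical line, $\limsup_{y\to\pm\infty}|u|=a$.}
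Let $a=\infty$. If $|u|$ were bounded on a half-line, say $\{\xi\}\times(-\infty,0)$, then \eqref{eq:doubling} at $(\xi,-R)$ with $t=2s=2R$ would bound $A((\xi,0),R)$ uniformly in $R$. By \eqref{eq:entire-bound}, $u$ would be bounded.

Let $a<\infty$. The horizontal translates of $u$ converge, on the far left and on the far right, to bounded solutions independent of $x$. These are constants $a_1>a_2$, and $a_2\le u\le a_1$. As in Corollary~\ref{cor:RH}, $u(\xi+R^2x,Ry)$ converges to these constants in the two half-planes as $R\to\infty$, and $a_1=-a_2=a$. So the averages of $u^2(\xi,\cdot)$ on $(0,R)$ and on $(-R,0)$ tend to $a^2$.

\step{The solution is not constant on any vertical strip.}
Otherwise, by Step 1, $a<\infty$ and $|u|=a$ on some line $\{x=\xi\}$. For every $x$, the function $\phi(x,\cdot)-\phi(\xi,\cdot)$ is bounded, and its second derivative is $(u^2-a^2)/2\le0$. So it is constant. Then $u$ depends only on $x$ and $|u|=a$, so $u$ is of type (i).

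\step{We have $\p_yu\neq0$ in $\Om_\pm$.}
Suppose that $P=(\xi,y_0)\in\Om_+$ and $\p_yu(P)=0$. Let $z:=u(P)$. The function $p:=-\p_xu\ge0$ solves $u\p_xp-\p_{yy}p=p^2$. If $p(P)=0$, the strong maximum principle makes $u$ constant on a horizontal segment ending at $P$. By Lemma~\ref{lem:side}, $u$ is then constant on a strip, which is excluded. So $p(P)>0$. It follows that $z<a$ and $\p_{yy}u(P)<0$.

By Step 1, there are nearest points $y_1<y_0<y_2$ at which $|u|(\xi,\cdot)\ge z$. If $u^-(\xi,y_2)\ge z$, Lemma~\ref{lem:dip} on $[y_0,y_2]$ provides a nearer one. Hence $u^+(\xi,y_2)\le-z$, and likewise $u^+(\xi,y_1)\le-z$. Now apply the reflected version of Lemma~\ref{lem:dip} on $[y_1,y_2]$. It gives a jump point with $x^*>\xi$, $y_1<y^*<y_2$ and $u^-(x^*,y^*)\ge z$. Thus $u\ge z$ on $[\xi,x^*)\times\{y^*\}$. This forces $y^*=y_0$, and contradicts $p(P)>0$.

\step{Monotonicity.}
On almost every vertical line, $u$ is continuous. On such a line, $\{u\ne0\}$ has no bounded component, by Step 3. The zero set contains no segment, since the line is not null. It is not empty, since a positive concave function on $\R$ is constant. So it is a single point, and $u$ changes sign there by Lemma~\ref{lem:dip}. Thus $u$ is strictly monotone on the line. As $\p_xu\le0$, the direction is the same for all these lines, say increasing.

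Given $L$, for all large $R$ we have $[-L,L]\times\{\pm y\ge R\}\subset\Om_\pm$. Let $2c>0$ be the minimum of $\p_yu$ on $[-L,L]\times\{\pm R\}$. Since $|u|$ is concave in $y$ in each phase,
\begin{equation}\label{eq:uy}
\p_yu\ge2c\quad\text{in }[-L,L]\times[-R,R].
\end{equation}

\step{There is no jump point.}
Suppose that the origin is one, with $u^-(0)=a_0$. Let $h:=\phi(x,y)-\phi(-x,y)$ and $T:=\p_yh$, which is positive for $x>0$. Fix $\Lambda$ large. By Corollary~\ref{cor:RH}, $\mp u(\pm x,y)\ge a_0/2$ for $x>0$ small and $|y|\le\Lambda\sqrt x$. In this region,
\[
\p_{yy}T=(u\p_yu)(x,y)-(u\p_yu)(-x,y)\le-\tfrac{a_0}2\,\p_xT\le0.
\]
Let $\overline T(x)$ be the mean of $T(x,\cdot)$ on $[-\sqrt x,\sqrt x]$. On this interval, concavity and positivity give $\sqrt x\,|\p_yT|\le C\overline T/\Lambda$. Hence
\[
x\overline T'(x)=\frac12\int_{-1}^1\Big(x\,\p_xT+\frac\eta2\sqrt x\,\p_yT\Big)(x,\eta\sqrt x)\,d\eta\le\frac{C(a_0)}\Lambda\,\overline T(x).
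\]
For $\Lambda$ large, $x^{-1/4}\overline T(x)$ therefore has a positive lower bound as $x\to0$. But $|h|\le Cx$ and $|\p_{yy}h|\le C$, so $T\le C\sqrt x$. This is a contradiction, and $u$ is continuous.

\step{Lipschitz bound.}
For $\eta>0$ and $\lambda>4RL$, set
\[
k:=\lambda\,\frac{x'-x+\eta}{L^2-x^2},\qquad \Xi_\lambda(x,x',y):=u(x',y+k)-u(x,y)-ck
\]
on the set $\{|x|<L,\ x\le x',\ -R\le y\le R-k\}$. This set is compact, is contained in $\{x'<L\}$, and is empty for large $\lambda$. By \eqref{eq:uy}, $\Xi_\lambda>0$ when $x'=x$. Since $u$ is smooth along $y=\pm R$, \eqref{eq:uy} also gives $\Xi_\lambda>0$ when $y=-R$ or $y+k=R$, provided that $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $\eta$. We also require $c\lambda_0>2L\max|u|$, the maximum being over $[-L,L]\times[-R,R]$.

Suppose that $\min\Xi_{\lambda_0}\le0$, and let $\lambda$ be the largest parameter with this property. Then $\Xi_\lambda$ has a zero minimum at an interior point. There, the values $u_1:=u(x,y)$ and $u_2:=u(x',y+k)=u_1+ck$ cannot both vanish.

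If $u_2\ne0$, then $u$ is smooth near the second point, where $q:=\p_yu\ge2c$. Differentiating $\Xi_\lambda$ in $x'$ gives $\p_xu=-(q-c)\p_{x'}k$ there. Apply Lemma~\ref{lem:visc} at the first point, with the test function $u(x',y+k)-ck$. We obtain
\[
u_1(q-c)\p_xk\le\p_{yy}u(x',y+k)=-u_2(q-c)\p_{x'}k.
\]
If $u_1\ne0$, we exchange the roles of the points and use the test function $(x',y')\mapsto u(x,y'-k)+ck$. In both cases,
\[
0\ge u_1\p_xk+u_2\p_{x'}k=\frac{k\,(c\lambda+2xu_1)}{L^2-x^2},
\]
which contradicts the choice of $\lambda_0$.

So $\Xi_{\lambda_0}>0$. Letting $\eta\to0$, we find $u(x',y+C(x'-x))\ge u(x,y)$ locally, for $x'\ge x$. Hence $|\p_xu|\le C\p_yu$ and $|\p_{yy}u|\le C\p_yu$ in $\Om_\pm$. Integrating from $y=\pm R$ bounds $\p_yu$ on each side of the unique zero of each vertical line. Thus $u$ is locally Lipschitz in $y$, and then in $x$.
\end{proof}

\subsection{Singular points}

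The following statement is proved in Appendix~\ref{sec:app}.

\begin{prop}[Regularity near the shear flow]\label{prop:flat}
There is $\eps_0>0$ such that any entropy solution with $|u-y|\le\eps_0$ in $(-2,2)^2$ is smooth, with $\p_yu>0$, in $(-\frac12,\frac12)^2$.
\end{prop}

A point $P\in\Gamma\setminus\cN$ is \emph{regular} if $u$ is smooth near $P$ and $\p_yu(P)\ne0$. Otherwise it is \emph{singular}. At this stage, we do not know that singular points are jump points. For $P\notin\cN$, we have $A=A(P,r)>0$, and we set
\[
u_{P,r}(x,y):=A^{-1}u\big(P+(Ar^2x,ry)\big).
\]

\begin{coro}\label{cor:blowup}
Let $u_n\in\cS_M$, let $P_n\in[-1,1]^2$ lie outside the null lines of $u_n$, and let $r_n\to0$. A subsequence of $(u_n)_{P_n,r_n}$ converges to an entire solution $v$ with $A(0,1)=1$. If the $P_n$ are singular, then $v=-\sgn x$.
\end{coro}

\begin{proof}
Compactness follows from Lemmas~\ref{lem:doubling} and~\ref{lem:compact}. If the $P_n$ are singular, the origin is an interface point of $v$. So $v=-\sgn x$ if $v$ is of type (i). If it is of type (ii), then $\p_{yy}v=v\p_xv$ is locally bounded, and $v=my+O(|x|+y^2)$ with $m\neq0$, say $m>0$. Thus $(m\theta)^{-1}v(m\theta^3x,\theta y)=y+O(\theta)$. Since the convergence is uniform, Proposition~\ref{prop:flat} shows that $P_n$ is regular for large $n$, a contradiction.
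\end{proof}

\section{Structure of the singular set}\label{sec:sing}

Let $u\in\cS_M$ and let $P\in[-1,1]^2$ be singular. We use coordinates centered at $P$, and write $A(r):=A(P,r)$. The boxes
\[
Q_r:=\{|x|\le A(r)r^2,\ |y|\le r\}
\]
increase continuously with $r$. By Corollary~\ref{cor:blowup}, there is $r_*=r_*(M)$ such that, for $r\le r_*$, the left side of $Q_r$ lies in $\Om_+$ and its right side in $\Om_-$. Hence every horizontal section of $Q_r$ meets $\Gamma$, and $\Gamma\cap Q_{r_*}\cap\{|y|\le r\}\subset Q_r$. Moreover $A(Rr)/A(r)\to1$ for each $R$, so that $A(r)=r^{o(1)}$.

\subsection{Linearization around a shock}

Set
\[
h(x,y):=\phi(x,y)-\phi(-x,y),\qquad b(x,y):=\tfrac12\big(u(-x,y)-u(x,y)\big).
\]
Since $\p_xh=u(x,y)+u(-x,y)$, identity \eqref{eq:line} gives
\begin{equation}\label{eq:h}
b\,\p_xh+\p_{yy}h=0.
\end{equation}
Where $b>0$, this is a parabolic equation with time $-x$. We define the width of the interface and the excess by
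\[
\ell(r):=\max\{|x|;\ (x,y)\in\Gamma\cap Q_r\},\qquad E(r):=A(r)\ell(r)+\max_{Q_r}|h|.
\]
By Corollary~\ref{cor:blowup}, $E(r)=o(A(r)^2r^2)$, uniformly in $u$ and $P$. Also,
\begin{equation}\label{eq:quasi}
E(s)\le(r/s)^{1/2}E(r)\qquad\text{for }s\le r.
\end{equation}

\begin{lem}\label{lem:outer}
Let $u_n\to-\sgn x$ as in Lemma~\ref{lem:compact}, and let $0\le\ell_n\to0$. If $\{-2R^2\le x<-\ell_n,\ |y|\le2R\}$ does not meet the interface of $u_n$, then $u_n\to1$ with all derivatives, uniformly in $\{-R^2\le x<-\ell_n,\ |y|\le R\}$. The symmetric statement holds on the right.
\end{lem}

\begin{proof}
In the larger set, $0<u_n\le1+o(1)$, and $\p_{yy}u_n=u_n\p_xu_n\le o(1)$. The means of $u_n^2$ on its vertical sections tend to $1$ uniformly. So $u_n(x,\cdot)\to1$ in $L^1$, uniformly in $x$. By semiconcavity, the convergence is locally uniform in $y$. We conclude by (P).
\end{proof}

\begin{lem}[Linearization]\label{lem:lin}
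Let $P_n\in[-1,1]^2$ be singular points of $u_n\in\cS_M$, and let $r_n\to0$. Assume that $E_n(r_n)>0$ and that $\limsup E_n(Rr_n)/E_n(r_n)\le CR^\gamma$ for all $R\ge1$. Let $\eps_n:=E_n(r_n)/(A_n(r_n)r_n)^2$. Denote by $\tilde u_n$ the rescaled solution $(u_n)_{P_n,r_n}$, and by $\tilde h_n$ its reflected difference. Along a subsequence, there is a polynomial $H$ with $\p_xH+\p_{yy}H=0$ such that, for all $R,\sigma>0$:
\begin{enumerate}
\item[(a)] $\tilde h_n/\eps_n-H\to0$ with all derivatives, uniformly in $\{C_R\eps_n\le x\le R^2,\ |y|\le R\}$;
\item[(b)] $\tilde u_n^\pm+\sgn\big(x-\frac12\eps_nH(0,y)\big)\to0$, uniformly on the points of any bounded set at which $|x-\frac12\eps_nH(0,y)|\ge\sigma\eps_n$;
\item[(c)] $E_n(Rr_n)/E_n(r_n)\to E_H(R):=\frac12\max_{|y|\le R}|H(0,y)|+\max_{[0,R^2]\times[-R,R]}|H|$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\tilde u_n\to-\sgn x$ and $\eps_n\to0$. On bounded sets, $\tilde h_n=O(\eps_n)$, and the interface lies in $\{|x|\le C\eps_n\}$. By Lemma~\ref{lem:outer}, the coefficient in \eqref{eq:h} tends to $1$ with all derivatives in the regions of (a). Interior parabolic estimates hold up to the final time $x=C_R\eps_n$. They give (a), for a solution $H$ of $\p_xH+\p_{yy}H=0$ in $\{x\ge0\}$. Since $H$ has polynomial growth, the same estimates show that it is a polynomial.

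Let $y_n\to y_\infty$, and set $w_n(x,y):=\tilde u_n(\eps_nx,y_n+\sqrt{\eps_n}\,y)$. Any limit of $w_n$ is an entire solution, equal to $1$ for $x\le-C$ and to $-1$ for $x\ge C$. By Proposition~\ref{prop:entire}, it is $-\sgn(x-\xi)$ for some $\xi$. Hence
\[
\tilde h_n(\eps_nx,y_n)/\eps_n\longrightarrow|x+\xi|-|x-\xi|,
\]
locally uniformly in $x$. Taking $x$ large and using (a), we find $2\xi=H(0,y_\infty)$. Together with Lemma~\ref{lem:outer}, this proves (b). It also shows that $|\tilde h_n|/\eps_n\le|H(0,y)|+o(1)$ for $0\le x\le C_R\eps_n$, and (c) follows.
\end{proof}

\begin{lem}[Three scales]\label{lem:three}
Let $\gamma>0$ not be an integer, and let $f(r):=r^{-\gamma}E(r)$. There exist $C,r_\gamma$, depending only on $M$ and $\gamma$, such that
\[
f(r)\le C\max(f(s),f(t))\qquad\text{for }0<s\le r\le t\le r_\gamma.
\]
\end{lem}

\begin{proof}
We claim that, for some large $R$, we have $f(r)\le\frac12\sup_{[r/R,Rr]}f$ for all $r\le R^{-2}$. Otherwise Lemma~\ref{lem:lin} yields a polynomial with $E_H(1)=1$ and $E_H(R)\le2R^\gamma$ for all $R>0$. Give $x$ degree two and $y$ degree one, and let $j\le j'$ be the lowest and highest degrees present in $H$. Letting $R\to0$ and $R\to\infty$ gives $j\ge\gamma\ge j'$. This is impossible, since $\gamma$ is not an integer.

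By the claim, the supremum of $f$ on $[s,t/R]$ is at most its supremum on $[s/R,s]\cup[t/R,t]$. We conclude by \eqref{eq:quasi}.
\end{proof}

We define the \emph{order} of $P$ by
\[
\kappa:=\liminf_{r\to0}\frac{\log E(r)}{\log r}\in[2,\infty].
\]
Let $\gamma$ be a non-integer. If $\gamma<\kappa$, then $f(s)\to0$ as $s\to0$, so that
\begin{equation}\label{eq:decay}
E(r)\le C(r/t)^\gamma E(t)\qquad\text{for }r\le t\le r_\gamma,
\end{equation}
with constants depending only on $M$ and $\gamma$. If $\gamma>\kappa$, then $f$ is unbounded near $0$. Lemma~\ref{lem:three} with $t=r_\gamma$ then shows that $f(s)\to\infty$, and next that
\begin{equation}\label{eq:growth}
E(r)\le C(r/s)^\gamma E(s)\qquad\text{for }s\le r\text{ small enough}.
\end{equation}

\subsection{Points of finite order}

Let $H_k:=e^{-x\p_{yy}}y^k$. Up to a factor, it is the only homogeneous polynomial of degree $k$ solving $\p_xH+\p_{yy}H=0$.

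\begin{prop}\label{prop:finite}
Assume that $\kappa<\infty$. Then $\kappa$ is an integer and $E(r)=r^{\kappa+o(1)}$. Lemma~\ref{lem:lin} applies at $P$ along every sequence $r_n\to0$, with the same limit $H=cH_\kappa$, $c\ne0$. Moreover \eqref{eq:order} holds, and $P$ is isolated among singular points.
\end{prop}

\begin{proof}
The estimate on $E$ follows from \eqref{eq:decay} and \eqref{eq:growth}, and the latter gives the hypothesis of Lemma~\ref{lem:lin}. Passing to the limit in both inequalities gives $j\ge\kappa\ge j'$, with the notations above. So $\kappa$ is an integer and $H=cH_\kappa$, where $|c|$ is fixed by $E_H(1)=1$. By (b), the points $(0,y)$ with $y>0$ small lie outside $\Gamma$. They thus belong to a single phase, which determines the sign of $c$. Statement (b) at scale $r=|y|$ now gives \eqref{eq:order}.

Suppose that singular points $P_n=(x_n,y_n)\ne P$ converge to $P$. Then $y_n\ne0$, say $y_n>0$. Rescale at $P$ with $r_n=y_n$. The point $P_n$ becomes $(\xi_n,1)$, with $\xi_n=O(\eps_n)$. Moving the axis of reflection by $\xi_n$ changes $\tilde h_n$ by $O(\eps_n)$. So the excess of $\tilde u_n$ at $(\xi_n,1)$ and at scale $1$ is $O(\eps_n)$.

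Every singular point has order at least two. Thus \eqref{eq:decay} holds at $P_n$ with $\gamma=3/2$ and uniform constants. For fixed $\theta\in(0,1)$ and large $n$, the interface of $\tilde u_n$ at height $1+\theta$ is therefore within $C\theta^{3/2}\eps_n$ of $\{x=\xi_n\}$. By (b),
\[
|c|\,\big|(1+\theta)^\kappa-1\big|\le C\theta^{3/2},
\]
which is false for small $\theta$.
\end{proof}

\begin{lem}\label{lem:jump}
Every singular point is a jump point. Let $a:=u^-(P)$. If $\kappa\ge3$, then
\begin{equation}\label{eq:b}
b(x,y)=a+O(x^{1/20})\qquad\text{for }|y|\le3x^{9/20},\ x\to0^+.
\end{equation}
\end{lem}

\begin{proof}
If $\kappa=2$, we may assume by \eqref{eq:order} that $\Gamma\subset\{x\ge0\}$ near $P$. Lemma~\ref{lem:outer} with $\ell_n=0$ gives $u^-(P)\ge A(r)/2>0$ for small $r$. It also shows that $u$ is smooth up to $\{x=0\}$ from the left.

If $3\le\kappa\le\infty$, then $\ell(r)\le r^{5/2}$ for small $r$. Given $x>0$ small, apply Lemma~\ref{lem:outer} at scale $r=x^{2/5}/4$. For $|y|\le r$, it gives
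\[
|\p_xu(\pm x,y)|\le Cx^{-4/5},\qquad|\p_yu(\pm x,y)|\le Cx^{-2/5}.
\]
Hence $u(\mp x,0)=\pm a+O(x^{1/5})$, and \eqref{eq:b} follows. For $x=A(s)s^2$, Corollary~\ref{cor:blowup} gives $u(-x,0)\sim A(s)=s^{o(1)}$. This excludes $a=0$.
\end{proof}

\subsection{Points of infinite order}

\begin{prop}\label{prop:infinite}
If $\kappa=\infty$, then $\ell(r)=0$ for some $r>0$.
\end{prop}

\begin{proof}
After translating, rescaling and changing $M$, we may assume that $P$ is the center of the square and that $a=1$.

\step{Exponential smallness in a parabolic region.}
We claim that, for small $x>0$,
\begin{equation}\label{eq:small}
|h(x,y)|\le\exp(-x^{-1/40})\qquad\text{for }|y|\le\sqrt x.
\end{equation}
Write $x=e^{-s}$, $y=\eta e^{-s/2}$ and $\hat h(s,\eta):=h(x,y)$. Then \eqref{eq:h} becomes
\[
(\p_s+\mathcal L)\hat h=(b^{-1}-1)\p_{\eta\eta}\hat h,\qquad\mathcal L:=-\p_{\eta\eta}+\tfrac\eta2\p_\eta.
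\]
The operator $\mathcal L$ is self-adjoint in $L^2(e^{-\eta^2/4}d\eta)$, with spectrum $\frac12\mathbb N$, and $\|\p_{\eta\eta}g\|\le\|\mathcal Lg\|$. Let $\tau\ge1$ belong to $\frac14+\frac12\mathbb N$. A Fourier transform in $s$ and an expansion in Hermite polynomials give
\begin{equation}\label{eq:carleman}
\|e^{\tau s}(1+\mathcal L)g\|\le C\tau\,\|e^{\tau s}(\p_s+\mathcal L)g\|\qquad\text{in }L^2(e^{-\eta^2/4}\,ds\,d\eta).
\end{equation}
We apply this to $g:=\hat h\,\chi(\eta e^{-s/20})\,\chi_0(s-s_0)$, with $s_0$ large. Here $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$, while $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$. The norms are finite: since $\kappa=\infty$, the function $g$ decays faster than any exponential in $s$, and so do its derivatives by interior estimates.

We have $(\p_s+\mathcal L)g=(b^{-1}-1)\p_{\eta\eta}g+F_1+F_2$, with $F_1,F_2$ bounded. The term $F_1$ is supported in $\{s_0\le s\le s_0+1\}$. The term $F_2$ is supported in $\{s\ge s_0,\ |\eta|\ge e^{s/20}\}$, so its norm at time $s$ is at most $C\exp(-e^{s/10}/10)$. Choose $\tau$ within distance $1$ of $e^{s_0/30}$. By \eqref{eq:b}, the first term is absorbed in the left-hand side of \eqref{eq:carleman}. The other two contribute at most $C\tau e^{\tau(s_0+1)}$. So the norm of $g$ on $\{s\ge s_0+2\}$ is at most $C\tau e^{-\tau}$. Interior estimates give \eqref{eq:small}.

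\step{Propagation in the vertical direction.}
Suppose that $\ell(r)>0$ for all $r>0$, and set $\rho(t):=\sup\{r\le r_*;\ \ell(r)\le t\}$. Then $\rho(t)\to0$ as $t\to0$. Since $\kappa=\infty$,
\begin{equation}\label{eq:rho}
\rho(t)/t^\beta\to\infty\qquad\text{for every }\beta>0.
\end{equation}
In $Q_{r_*}\cap\{|y|<\rho(t)\}$, we have $u>0$ for $x<-t$ and $u<0$ for $x>t$. Write $\rho=\rho(t)$ and $d:=t^\beta$, where $\beta<1/(N+2)$ will be fixed below. By Lemma~\ref{lem:doubling},
\begin{equation}\label{eq:lowerA}
A((0,y),r)\ge cr^N\qquad\text{for small }|y|\text{ and }r.
\end{equation}

Let $|y|\le\rho-d$ and $r:=\rho-|y|$. By \eqref{eq:lowerA}, $t=o(A((0,y),r)r^2)$. So any limit of $u_{(0,y),r}$ as $t\to0$ is nonnegative on $(-\infty,0)\times(-1,1)$ and nonpositive on $(0,\infty)\times(-1,1)$. By Corollary~\ref{cor:blowup} and Proposition~\ref{prop:entire}, it is $-\sgn x$. By Lemma~\ref{lem:outer} and (P), the functions $u(\pm2t,\cdot)$ extend holomorphically to the disc of center $y$ and radius $c(\rho-|y|)$, with a uniform bound. Integrating \eqref{eq:line} twice, we see that $h(2t,\cdot)$ is holomorphic and uniformly bounded in a rhombus with vertices $\pm(\rho-d)$ and $\pm ic'(\rho-d)$. The constant $c'$ does not depend on $\beta$.

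In this rhombus, the harmonic measure of the slit $[-\sqrt t,\sqrt t]$, seen from a real point with $|y|\le\rho-2d$, is at least $c\,d^{N'}/\log(1/t)$. Here $N'$ depends only on $c'$. Indeed, compare with a logarithm in a disc of radius comparable to $\rho$, and then use a Harnack chain of length $O(\log(1/d))$. Fix $\beta$ so that also $\beta N'<1/40$. By \eqref{eq:small} and the two-constants theorem, for small $t$,
\begin{equation}\label{eq:t3}
|h(2t,y)|\le t^3\qquad\text{for }|y|\le\rho-2d.
\end{equation}

\step{Conclusion.}
Let $|y|\le\rho-2d$. Choose now $r$ such that $Ar^2=t$, where $A:=A((0,y),r)$. By \eqref{eq:lowerA}, $r=o(d)$, and clearly $A\ge t$. Any limit of $u_{(0,y),r}$ is nonnegative in $\{x<-1\}$ and nonpositive in $\{x>1\}$. It is thus $-\sgn(x-\xi)$ with $|\xi|\le1$. By \eqref{eq:t3},
\[
2\xi=\lim h(2t,y)/(At)=0.
\]
For small $t$, the points of $\Gamma\cap Q_{r_*}$ at height $y$ therefore satisfy $|x|\le t/2$. In other words,
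\[
\rho(t/2)\ge\rho(t)-2t^\beta.
\]
Summing over dyadic scales gives $\rho(t)\le Ct^\beta$, which contradicts \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\cN$ was treated after Lemma~\ref{lem:doubling}. By Lemma~\ref{lem:jump}, the singular points are exactly the jump points. This gives the second item.

A singular point of finite order is isolated, by Proposition~\ref{prop:finite}. Near a point of infinite order, $\Gamma$ is a vertical segment, by Proposition~\ref{prop:infinite}. No point of this segment can be regular. Hence the points of infinite order are exactly the non-isolated singular points. They form an open and closed subset of each non-null vertical line, so they fill complete shock lines. These local descriptions give the first item. The third one follows from Lemma~\ref{lem:outer} with $\ell_n=0$.
\end{proof}

\section{Turning points and the iterated logarithm}\label{sec:LIL}

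At a point of order two, a tongue of negative fluid ends at $P$. Its curvature is proportional to the excess of its speed over $a$. This excess is in turn absorbed through the boundary of the tongue. The balance between these two effects gives \eqref{eq:LIL}.

\begin{proof}[Proof of Theorem~\ref{thm:points}]
By Proposition~\ref{prop:finite} and the proof of Lemma~\ref{lem:jump}, only \eqref{eq:LIL} remains to be proved. By scaling, we assume that $a=1$, so that $A(r)\to1$. Set $v:=-u$ and $\delta(x):=v(x,0)-1$ for $x>0$. Then $\delta(x)\to0$ as $x\to0$.

\step{Relation between the interface and $\delta$.}
The limit at $P$ is $H=c(y^2-2x)$ with $c>0$, and $\eps(r):=E(r)/(A(r)r)^2=r^{o(1)}$. On the left, $u=1+O(|x|+|y|)$. Lemma~\ref{lem:lin}(a), applied to $\p_xh$, gives $\delta(r^2)\sim2c\,\eps(r)$ and
\begin{equation}\label{eq:v}
v=1+(1+o(1))\,\delta(r^2)\qquad\text{in }\{C\delta(r^2)r^2\le x\le r^2,\ |y|\le r\}.
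\end{equation}
By Lemma~\ref{lem:lin}(b) and Corollary~\ref{cor:RH}, for each $\sigma>0$ and as $(x,y)\to0$,
\begin{equation}\label{eq:regions}
u\to-1\ \text{ in }\ \big\{x>\tfrac{1+\sigma}4\delta(y^2)y^2\big\},\qquad
u\to1\ \text{ in }\ \big\{x<\tfrac{1-\sigma}4\delta(y^2)y^2\big\}.
\end{equation}
It is thus enough to show that $\delta(x)\log\log(1/x)\to1$. Since $\p_xu\le M$ and $\delta(x)=x^{o(1)}$, we have
\begin{equation}\label{eq:mono}
\delta(x')\le(1+o(1))\,\delta(x)\qquad\text{for }x'\le x\to0.
\end{equation}

In $\Om_-$, the equation reads $\p_xv+v^{-1}\p_{yy}v=0$. Given $x>0$ small, let $(Y_t)_{t\ge x}$ solve
\[
dY_t=\sqrt{2/v(t,Y_t)}\,dB_t,\qquad Y_x=0,
\]
where $B$ is a Brownian motion. By It\^o's formula, $v(t,Y_t)$ is a martingale as long as $(t,Y_t)$ stays in a compact subset of $\Om_-$. Below, $\sigma>0$ is small and fixed.

\step{Lower bound.}
Let $r$ be small, $\delta_0:=\delta(r^2)$ and $x<r^2$. Stop the process when it leaves
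\[
D:=\big\{\tfrac{1+\sigma}4\delta_0y^2\le t\le r^2,\ |y|\le r\big\}.
\]
By \eqref{eq:regions} and \eqref{eq:mono}, $v\ge1-\sigma$ in $D\cap\{t>0\}$. So $\langle Y\rangle_t\le2t/(1-\sigma)$. Recall that a continuous martingale starting from $0$, with bracket at most $\theta$, reaches $\pm\lambda$ with probability at most $2e^{-\lambda^2/(2\theta)}$.

The process thus exits through $\{|y|=r,\ t\le C\delta_0r^2\}$ with probability at most $2e^{-c/\delta_0}$. In each time interval $[t,(1+\sigma)t]$, it exits through the parabola with probability at most $2e^{-(1-3\sigma)/\delta_0}$. If $\log(r^2/x)\le e^{(1-4\sigma)/\delta_0}$, the sum of these probabilities is $o(\delta_0)$. At all other exit points, \eqref{eq:v} applies. Optional stopping gives $\delta(x)\ge(1-\sigma)\delta_0$.

In terms of $F(s):=1/\delta(e^{-s})$, we have shown that, for $s\ge s_0(\sigma)$,
\[
F(s')\le F(s)/(1-\sigma)\qquad\text{whenever }s\le s'\le s+e^{(1-4\sigma)F(s)}.
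\]
Given $s'$ large, continuity provides $s\in[s_0,s']$ with $s+e^{(1-4\sigma)F(s)}=s'$. Then $(1-\sigma)(1-4\sigma)F(s')\le\log s'$. Hence $\liminf\delta(x)\log\log(1/x)\ge1$.

\step{Upper bound.}
Let $\Lambda:=\log\log(1/x)$, and suppose that $\delta(x)\Lambda\ge1+2\sigma$ along a sequence $x\to0$. By \eqref{eq:mono} and \eqref{eq:regions}, the two arcs
\[
y^2=4(1-\sigma)\Lambda t,\qquad x\le t\le\sqrt x,
\]
lie in $\Om_+$. Stop the process at the first time $T$ at which $v=\frac12$ or $t=\sqrt x$. Since $u$ is continuous away from $P$, the process stays between the arcs until time $T$.

We have $v\le1+o(1)$, so $\langle Y\rangle_t\ge(2-o(1))(t-x)$. Write $Y_t=W(\langle Y\rangle_t)$ for a Brownian motion $W$. On the event $\{T=\sqrt x\}$, we get
\[
W(\theta)^2\le2(1-\sigma/2)\Lambda\,\theta\qquad\text{for all }\theta\in[x^{3/4},x^{1/2}].
\]
By the Darling--Erd\H{o}s theorem \cite{DE}, $\sup_{1\le\theta\le\Theta}W(\theta)^2/(2\theta\log\log\Theta)\to1$ in probability as $\Theta\to\infty$. By Brownian scaling, the probability of $\{T=\sqrt x\}$ tends to $0$. Optional stopping gives $v(x,0)\le\frac12+o(1)$, whereas $v(x,0)\to1$. This contradiction ends the proof.
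\end{proof}

\begin{prop}[Stability]\label{prop:stable}
Let $u_n\in\cS_M$ converge almost everywhere to $u$. If the origin is a point of order two for $u$, then for large $n$, $u_n$ has a point $P_n$ of order two, and $P_n\to0$.
\end{prop}

\begin{proof}
We may assume that $\Gamma\cap Q_r\subset\{x>0\}\cup\{0\}$ for some small $r$. Let $P_n$ be a leftmost interface point of $u_n$ in this box. By \eqref{eq:semi}, $u_n$ has interface points on $\{y=0\}$ tending to $0$, and every limit of $P_n$ belongs to $\Gamma$. So $P_n\to0$, and $P_n$ is not on a null line for large $n$. Being leftmost, it is not regular.

If $P_n$ had order at least three along a subsequence, \eqref{eq:decay} would give $E_n(s)\le Cs^{5/2}$, uniformly in $n$. In the limit, $\max_{Q_s}|h|\le Cs^{5/2}$. But $\max_{Q_s}|h|=s^{2+o(1)}$ by Proposition~\ref{prop:finite}.
\end{proof}

\section{The boundary value problem}\label{sec:bvp}

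For $\eps>0$, equation \eqref{eq:visc} is a uniformly elliptic equation in divergence form. We use its classical solvability, interior regularity and comparison principle \cite{GT}.

\begin{proof}[Proof of Theorem~\ref{thm:bvp}]
\step{Compactness.}
By the maximum principle, $|u^\eps|\le M$. The function $q:=\p_xu^\eps$ solves
\[
u^\eps\p_xq+q^2=\p_{yy}q+\eps\p_{xx}q.
\]
Let $\zeta\in C_c^\infty(\Om)$. At a positive maximum of $\zeta^2q$, this equation gives $\zeta^2q\le C(\zeta,M)$. So $\p_xu^\eps$ is locally bounded from above, and hence bounded in $L^1_{\rm loc}$. The local energy estimate bounds $\p_yu^\eps$ in $L^2_{\rm loc}$. Compactness follows, and the limits are entropy solutions.

\step{Absence of lines.}
Let $\xi\in[x_0+d,x_1-d]$ and $\psi:=1-\Lambda(x-\xi)^2-B(1-y)(3+y)$. Choose $\Lambda$, and then $B$, large in terms of $M$, $d$ and $\Om$. Then $\psi\le u^\eps$ on $\p\Om$, and $(u^\eps\p_x-\p_{yy}-\eps\p_{xx})\psi\le0$. Hence $u^\eps(\xi,y)\ge1-4B(1-y)$, and symmetrically near $y=-1$. In the strip, $\Gamma$ therefore stays away from the horizontal sides. There are no null lines and no shock lines, and the first item follows from Theorem~\ref{thm:main}.

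\step{Monotone data.}
Comparison with vertical translates gives $\p_yu^\eps\ge0$. At a singular point of $u$, we would then have $\p_yh\ge0$ for $x>0$. By Proposition~\ref{prop:finite}, $\p_yH=c\kappa H_{\kappa-1}$ would be nonnegative there. But $H_{\kappa-1}(1,\cdot)$ is a Hermite polynomial of positive degree, so it changes sign. Thus $u$ is smooth, and $\p_yu>0$ on $\{u=0\}$. This proves the second item.

\step{A singular solution.}
Let $g(y):=4y^2-3$. It is a subsolution, so $g\le u^\eps\le1$. Comparison with horizontal translates then gives $\p_xu^\eps\le0$. The limit $u$ is positive for $|y|\ge0.9$, so it has neither null lines nor shock lines.

If $x_1-x_0$ is large, the barrier of Lemma~\ref{lem:dip} with $I=[-0.9,0.9]$ shows that some complete vertical line lies in $\Om_+$. Let $x^*$ be the supremum of the abscissas of such lines. For $x<x^*$, the function $u(x,\cdot)$ is concave, at most $1$, and equal to $1$ at both ends. So $u=1$ for $x<x^*$.

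We claim that $x^*<x_1$. Let $0\le\zeta\in C_c^\infty(-\frac12,\frac12)$ have integral $1$, and set
\[
F^\eps(x):=\int\big(\tfrac12(u^\eps)^2-\eps\p_xu^\eps\big)\zeta\,dy.
\]
Then $(F^\eps)'=\int u^\eps\zeta''$ is bounded, and $F^\eps(x_1)\ge\frac12\int g^2\zeta\ge2$. If $u$ were identically $1$, then $F^\eps$ would tend to $\frac12$ in the sense of distributions, which is impossible.

The line $\{x=x^*\}$ thus contains a jump point. It has finite order, and $\Gamma\subset\{x\ge x^*\}$. So $\kappa$ is even and $c>0$. Since $u$ is constant on the left, $\p_{xx}h=\p_xu\le0$ on the right, and therefore $\p_{xx}H\le0$. But
\[
\p_{xx}H(0,1)=c\,\kappa(\kappa-1)(\kappa-2)(\kappa-3).
\]
Hence $\kappa=2$.
\end{proof}

\appendix
\section{Regularity near the linear shear flow}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $B_r:=\{|x|<r^3,\ |y|<r\}$.

\step{Improvement of flatness.}
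There are universal constants $\theta,\eps_1,C$ with the following property. If $|u-y|\le\eps\le\eps_1$ in $B_1$, then there exist $\alpha,\beta$ such that
\begin{equation}\label{eq:improve}
|u-\alpha y-\beta|\le\tfrac12\eps\,\theta^{5/2}\ \text{ in }B_{2\theta},\qquad|\alpha-1|+|\beta|\le C\eps.
\end{equation}
To see this, consider solutions $u_n=y+\eps_nv_n$ with $|v_n|\le1$ and $\eps_n\to0$. Then $\p_x(yv_n+\eps_nv_n^2/2)=\p_{yy}v_n$. A weak limit $v$ solves the Kolmogorov equation $y\p_xv=\p_{yy}v$. By hypoellipticity \cite{Hor}, it is smooth, with universal interior bounds. Since $\p_{yy}v(0)=0$, it is within $C\theta^3$ of $v(0)+y\p_yv(0)$ in $B_{2\theta}$. Fix $\theta$ with $C\theta^3\le\theta^{5/2}/4$. Then \eqref{eq:improve} follows by contradiction, once we know that $v_n\to v$ locally uniformly.

Away from $\{y=0\}$, this follows from parabolic estimates for $u_n\p_xv_n=\p_{yy}v_n$. Suppose that $v_n^-(P_n)\ge v(P)+3\delta$, with $\delta>0$ and $P_n\to P=(\xi,0)$. Consider $w:=v+\Lambda(x-\xi)^2-y^2$ in a small box $\{|x-\xi|\le\rho,\ |y|\le\eta\}$, where $\Lambda\rho^2=2$, $\eta^2<\delta$ and $\Lambda\rho\eta<1$. On the boundary of the box, $v_n^--w\le2\delta$ for large $n$. So $v_n^--w$ has an interior maximum. Lemma~\ref{lem:visc} gives $u_n^-\p_xw\le\p_{yy}w$ there. In the limit, $\Lambda y(x-\xi)\le-1$ at some point of the box, which is false. The lower bound is symmetric.

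\step{H\"older continuity of $\p_{yy}u$.}
By \eqref{eq:improve}, the solution $(\alpha\theta)^{-1}u(\alpha\theta^3x,\theta y-\beta/\alpha)$ is within $\eps\theta^{3/2}$ of $y$ in $B_1$. We iterate, starting from each point $(\xi,0)$ with $|\xi|\le1$. This yields $\gamma(\xi)=O(\eps_0)$ and $m(\xi)=1+O(\eps_0)$ such that
\[
|u-m(\xi)(y-\gamma(\xi))|\le C\eps_0\big(|x-\xi|^{1/3}+|y-\gamma(\xi)|\big)^{5/2}.
\]
Comparing these expansions shows that $\gamma$ and $m$ are H\"older continuous. At a point $(\xi,y)$ with $d:=|y-\gamma(\xi)|>0$, the function $|u|$ is comparable to $d$ in a box of size $d^3\times d$. The remainder $w:=u-m(\xi)(y-\gamma(\xi))$ solves $u\p_xw=\p_{yy}w$ there. Parabolic estimates give
\[
|\p_x^i\p_y^jw(\xi,y)|\le C_{ij}\,\eps_0\,d^{5/2-3i-j}.
\]
Hence $u$, $\p_yu$ and $\p_{yy}u$ are H\"older continuous in $(-\frac12,\frac12)^2$, and $\p_yu\ge\frac12$.

\step{Smoothness.}
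This step is close to the theorem of \cite{CPP1}. As in \cite{DMR}, define $Y$ by $u(x,Y(x,z))=z$. Then
\[
z\p_xY=(\p_zY)^{-2}\p_{zz}Y,
\]
and $Y$ belongs to the class $\mathcal C$ of functions $D$ such that $D,\p_zD,\p_{zz}D$ are locally H\"older continuous. We use the Schauder estimate for Kolmogorov operators \cite{DFP}. Let $D\in\mathcal C$ solve
\[
z\p_xD-\alpha\,\p_{zz}D-\beta\,\p_zD=f,
\]
where $\alpha,\beta,f$ are H\"older continuous and $\inf\alpha>0$. Then interior H\"older norms of $D,\p_zD,\p_{zz}D$, with a possibly smaller exponent, are controlled by $\sup|D|$ and the H\"older norm of $f$.

Assume that $Y_j:=\p_x^jY\in\mathcal C$ for $j\le k$. The increment $D_t:=Y_k(x+t,z)-Y_k(x,z)$ solves such an equation, with coefficients bounded uniformly in $t$, and with $f=O(t)$ in H\"older norm. If $Y_k$ is $\nu$-H\"older in $x$, then $|t|^{-\nu}D_t$ is thus bounded in a fixed H\"older space. This improves $\nu$ by a fixed amount, until $\nu=1$ \cite[Lemma~5.6]{CC}. One more application gives $Y_{k+1}\in\mathcal C$. By induction, all the $Y_k$ belong to $\mathcal C$. The identity $\p_{zz}Y=z(\p_zY)^2\p_xY$ provides the remaining derivatives. So $Y$ and $u$ are smooth.
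\end{proof}

\end{document}
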